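# Optimal sample complexity for blind super-resolution by atomic norm minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang, Tang and Wakin studied $J$ separated complex exponentials, each modulated by an unknown waveform from a random $K$-dimensional subspace of coherence $\mu$. They proved that atomic norm minimization succeeds with $N\gtrsim\mu JK\log^3(N/\delta)$ samples, provided the waveforms are also random. We prove that $N\gtrsim \mu JK\log(\mu JK/\delta)$ samples suffice for arbitrary waveforms, under a weaker separation condition. For sub-Gaussian subspaces, $N\gtrsim J(K+\log(J/\delta))$ samples suffice. Both bounds are optimal up to constants, and recovery is stable under noise.

## 1. Introduction

### 1.1 Setting

Let $N=2F+1$, let $n,m$ range over $\{-F,\dots,F\}$, and put $e_n(t)=e^{2\pi i nt}$ on $\mathbb T=\mathbb R/\mathbb Z$. Let $H=(\mathbb C^K)^N$, with inner product $\langle X,Z\rangle=\sum_n x_n^*z_n$ and Euclidean norm $\|X\|$. For $v\in\mathbb C^K$ define the atom $[v,t]=(v\,e_{-n}(t))_n$. The atomic norm is
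$$\|X\|_{\mathcal A}=\min\Big\{\sum_k\|v_k\|:\ X=\sum_k[v_k,t_k]\Big\}.$$
The signal and the measurement operator are
$$X_0=\sum_{j=1}^J[c_jh_j,\tau_j],\qquad \mathcal BX=(b_n^*x_n)_n,$$
where $c_j\ne0$ and $\|h_j\|=1$. Let $\Delta$ be the minimum wrap-around distance between the $\tau_j$. Throughout, the $b_n\in\mathbb C^K$ are independent and isotropic: $\mathbb E b_nb_n^*=I_K$. We study the program
$$\text{minimize }\|X\|_{\mathcal A}\quad\text{subject to}\quad\|\mathcal BX-y\|\le\varepsilon. \tag{P}$$
For $\varepsilon=0$ and $F=2M$, this is the program of [YTW].

### 1.2 Previous results

**The program (P).** Chi [Ch] proved recovery from $J^2K^2$ samples, up to logarithms, when all $h_j$ are equal (the *stationary* case). The best bound I know is the main theorem of [YTW]:
$$N\ge C\mu JK\log(NJK/\delta)\log^2(NK/\delta).$$
It assumes $\Delta\ge2/F$, i.i.d. $b_n$ with entries bounded by $\sqrt\mu$, and **independent $h_j$ uniform on the sphere**. Its authors suspected that the last assumption is an artifact. They also asked whether fewer samples suffice in the stationary case.

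**Hankel programs.** Chen, Gao, Mao and Wei [CGMW] allow arbitrary $h_j$ in a different convex program. They need $N\gtrsim\mu\mu_1JK\log^4(KN)$ and $\min_n\|b_n\|\ge1$, where $\mu_1$ is a Vandermonde conditioning parameter. Wang et al. [W+] state a bound of order $JK\log(KN)$ per user for a multi-user version of that program.

**The scalar case.** Compressed sensing off the grid corresponds to $K=1$ with random sampling. Tang et al. [TBSR] need random signs and
$$C\max\{\log^2(N/\delta),\,J\log(J/\delta)\log(N/\delta)\}$$
samples. Poon, Keriven and Peyré [PKP] allow arbitrary signs, with $CJ(\log J\log(J/\delta)+\log(N/\delta))$ frequencies drawn i.i.d. from a tapered law.

### 1.3 New results

**Theorem 1.** Fix any $X_0$ with $\Delta\ge1.27/F$, and let $0<\delta<1/2$. Assume one of the following.

**(a)** $\|b_n\|^2\le\mu K$ almost surely, and
$$N\ge C\mu JK\log(\mu JK/\delta).$$

**(b)** $\mathbb E\exp(|b_n^*x|^2/\psi^2)\le2$ for all unit vectors $x$, and
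$$N\ge CJ\big(K+\log(J/\delta)\big).$$

Then, with probability at least $1-\delta$, for all $\varepsilon\ge0$ and all $y$ with $\|y-\mathcal BX_0\|\le\varepsilon$, every solution of (P) satisfies
$$\|\hat X-X_0\|\le C'\sqrt J\,\varepsilon .$$
In particular, $X_0$ is the unique solution when $\varepsilon=0$. Its optimal atomic decomposition determines the $\tau_j$ and $c_jh_j$. The constants are absolute in (a) and depend only on $\psi$ in (b).

Part (a) strictly strengthens the theorem of [YTW]. It removes the randomness of the $h_j$ and two logarithms, and it lowers the separation.

Part (b) covers Gaussian and $\pm1$ entries. When $K\ge\log(J/\delta)$, it needs only a constant multiple of the $JK$ degrees of freedom. Every earlier bound listed above multiplies $JK$ by at least one logarithm.

Taking $K=1$ and $b_n=\sqrt{N/m_0}\cdot\mathrm{Bernoulli}(m_0/N)$ in (a) also improves the scalar bounds.

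**Corollary.** Fix a measure with $J$ atoms, arbitrary complex weights and $\Delta\ge1.27/F$. Observe each Fourier coefficient with $|n|\le F$ independently with probability $m_0/N$. If $m_0\ge CJ\log(N/\delta)$, atomic norm minimization recovers the measure with probability at least $1-\delta$.

For the lower bounds, let $f_1,\dots,f_K$ be the orthonormal Fourier basis of $\mathbb C^K$. Let $\mu\ge1$ and $R=\mu K\ge2$. In the *sparse ensemble*, $b_n=\sqrt R f_k$ with probability $1/R$ for each $k$, and $b_n=0$ otherwise. This ensemble satisfies the hypotheses of [YTW] with coherence $\mu$.

**Theorem 2.** Let $J\ge64$, $F\ge2J$, $\tau_j=j/J$, $\varepsilon=0$ and $0<\delta<1/2$.

1. In the sparse ensemble, suppose $N\le\frac13RJ\log\frac{JK}{2\delta}$. Then every estimator fails with probability greater than $\delta$ on some $X_0$ with these locations.
2. The same holds for independent uniform $\pm1$ entries with $K\ge2$, if $N<JK$ or $N\le\frac12J\log_2\frac J{2\delta}$.
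3. In the sparse ensemble, suppose $R\ge8J$ and $N\le\frac1{88}RJ\log\frac R{350}$. Then some fixed stationary $X_0$ fails to solve (P) with probability at least $1/2$.
4. If $\|b_n\|^2=K$ almost surely, the same stationary $X_0$ solves (P) with probability at most $N/(JK)$.

Parts 1 and 3 together cover all $N\le cRJ\log(RJ/\delta)$. Indeed, if $R<8J$, then $\log(RJ/\delta)\le C\log\frac J{2\delta}$. Otherwise $\log(RJ/\delta)\le\log\frac R{350}+3\log\frac J{2\delta}$.

So Theorem 1(a) is optimal for (P) in all of $\mu,J,K,\delta$. By part 2, Theorem 1(b) is optimal over its class for every algorithm. Part 4 answers the stationary question of [YTW] negatively for (P).

I do not claim optimality of the constant $1.27$ or of the noise factor $\sqrt J$. In particular, the Hankel program of [CGMW] tolerates separations close to $1/F$.

### 1.4 Results used

Besides Bernstein's inequality for trigonometric polynomials and basic sub-Gaussian estimates, we use four published results.

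**(T1)** [FG, Proposition 2.3 and its construction.] Let $F_0\ge10^3$ and $\Delta\ge1.26/F_0$. There is a linear map $v\mapsto q_v$ from $\mathbb C^J$ to trigonometric polynomials of degree at most $F_0$ such that $q_v(\tau_j)=v_j$ and $|q_v|\le1$ whenever all $|v_j|=1$. The map is linear because, as in [CF], $q_v$ is obtained by interpolation with a fixed kernel and its derivative.

**(T2)** [Tr, Theorem 1.1.] Suppose independent positive semidefinite $d\times d$ matrices have norm at most $\rho$ and expectations summing to $I$. Their sum has spectrum in $[\frac12,\frac32]$, except with probability at most $2d\,e^{-1/(10\rho)}$.

**(T3)** [BCL.] In $L^r$ with $1<r\le2$,
$$\tfrac12(\|f+g\|_r^2+\|f-g\|_r^2)\ge\|f\|_r^2+(r-1)\|g\|_r^2.$$
This also holds for $\mathbb C^K$-valued functions, since Euclidean space embeds isometrically in $L^r$ through Gaussian variables.

**(T4)** [LT, Lemma 6.3 and Theorem 4.12.] Let $\lambda_n$ be independent random real-linear functionals, $\xi_n$ independent signs, $U$ a compact set and $p\ge1$. Then
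$$\Big\|\sup_{Z\in U}\Big|\sum_n\big(|\lambda_n(Z)|-\mathbb E|\lambda_n(Z)|\big)\Big|\Big\|_{L^p}\le4\Big\|\sup_{Z\in U}\Big|\sum_n\xi_n\lambda_n(Z)\Big|\Big\|_{L^p}.$$

## 2. Deterministic preparation

Put $p=\log(2N/\delta)$, and in case (a) put $R=\mu K$. Isotropy gives $R\ge K$. Both $N/p$ and $N/(K+p)$ increase with $N$. Evaluating them at the thresholds of Theorem 1 gives
$$N\ge C_1RJp\ \text{ in case (a)},\qquad N\ge C_1J(K+p)\ \text{ in case (b)},\tag{1}$$
where $C_1\to\infty$ as $C\to\infty$. In particular, we may assume $F\ge2000$.

Identify $S\in H$ with the polynomial $S(t)=\sum_nS_ne_n(t)$. Then $\|S\|$ is its $L^2$ norm and $\langle S,[v,t]\rangle=S(t)^*v$. So the dual of the atomic norm is $\|S\|_\infty=\max_t\|S(t)\|$. For integrable $\zeta:\mathbb T\to\mathbb C^K$ we have $(\hat\zeta(n))_n=\int[\zeta(t),t]\,dt$, and hence
$$\|(\hat\zeta(n))_n\|_{\mathcal A}\le\|\zeta\|_{L^1},\qquad \|X\|_{\mathcal A}\le\|X\|\le\sqrt N\|X\|_{\mathcal A}.\tag{2}$$

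Let $d(t)$ be the distance from $t$ to $\{\tau_j\}$, and let $\omega(t)=\min(1,N^2d(t)^2)$. Write
$$\phi_L(t)=\Big(\frac{\sin\pi Lt}{L\sin\pi t}\Big)^2$$
for the normalized Fejér kernel, which has degree $L-1$.

**Lemma 3.** There are absolute constants $0<c_0\le1\le C_0$ such that, with $\ell=C_0J/N$, the following hold.

1. Some $Q\in H$ satisfies $Q(\tau_j)=c_jh_j/|c_j|$, $\ \|Q(t)\|\le1-c_0\omega(t)$ and $\|Q\|^2\le\ell$.
2. Each $e_n$ splits as $g_n+r_n$, both of degree at most $F$, with $\|g_n\|_{L^2}^2\le\ell$, $\ |r_n|\le C_0$, and $r_n(\tau_j)=r_n'(\tau_j)=0$ for all $j$.

*Proof.* Let $L=\lfloor F/127\rfloor\ge N/300$ and $F_0=F-L$. Then $\Delta\ge1.26/F_0$, so (T1) applies. Let $q_j$ be the real part of the image of the $j$th coordinate vector. Linearity and a choice of phases give
$$q_j(\tau_k)=\delta_{jk},\qquad\sum_j|q_j(t)|\le1 .$$
Since $q_k$ is maximal at $\tau_k$ and $|q_j|\le1-q_k$ for $j\ne k$, all derivatives $q_j'(\tau_k)$ vanish.

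Define
$$Q(t)=\sum_j\frac{c_jh_j}{|c_j|}\,q_j(t)\phi_L(t-\tau_j),$$
$$g_n(t)=\sum_je_n(\tau_j)\,q_j(t)\phi_L(t-\tau_j)\big(1+in\sin2\pi(t-\tau_j)\big).$$
Both have degree at most $F$. The polynomial $Q$ has the required values, and $g_n$ matches $e_n$ and $e_n'$ at each $\tau_j$.

For $|t|\le\frac12$ we have the elementary bounds
$$\phi_L(t)\le1-c\min(1,N^2t^2),\qquad\phi_L(t)\le C(1+N|t|)^{-2}.$$
Because $\sum_j|q_j|\le1$, they give $\|Q(t)\|\le1-c\,\omega(t)$ and
$$\|Q(t)\|+|g_n(t)|\le \frac{C}{1+Nd(t)}.$$
Finally, $\int(1+Nd(t))^{-2}dt\le2J/N$. ∎

Define the subspace $T\subset H$ by
$$T^\perp=\{S:\ S(\tau_j)=S'(\tau_j)=0\text{ for all }j\}.$$
Then $\dim T\le2JK$, and $T$ contains every $[v,\tau_j]$. Let $P$ be the orthogonal projection onto $T$. Define the seminorm
$$|Z|_T=\min_{Y\in T}\|Z-Y\|_{\mathcal A}=\max\{|\langle S,Z\rangle|:\ S\in T^\perp,\ \|S\|_\infty\le1\}.$$
Since $vr_n\in T^\perp$ for every $v\in\mathbb C^K$,
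$$\|P(ve_n)\|=\|P(vg_n)\|\le\sqrt\ell\,\|v\|.\tag{3}$$
Put $c_1=c_0/10$.

**Lemma 4.** Suppose that, for some $\Lambda$ and all $Z\in H$,
$$|\langle Q,Z\rangle|\le c_1|Z|_T+\Lambda\sqrt{J/N}\,\|\mathcal BZ\|,\tag{A}$$
$$\|Z\|\le\Lambda\big(\sqrt N|Z|_T+\sqrt J\,\|\mathcal BZ\|\big).\tag{B}$$
Then the conclusions of Theorem 1 hold, with $C'$ depending only on $\Lambda$.

*Proof.* Let $Z=\hat X-X_0$, and let $\hat X=\sum_k[v_k,t_k]$ be an optimal decomposition. For $S\in T^\perp$, Taylor's formula and Bernstein's inequality give $\|S(t)\|\le5\omega(t)\|S\|_\infty$. Hence
$$|Z|_T=|\hat X|_T\le5\sum_k\|v_k\|\omega(t_k).$$
Since $X_0$ is feasible, $\|\hat X\|_{\mathcal A}\le\sum_j|c_j|=\langle Q,X_0\rangle$. Therefore
$$2c_1|Z|_T\le c_0\sum_k\|v_k\|\omega(t_k)\le\|\hat X\|_{\mathcal A}-\operatorname{Re}\langle Q,\hat X\rangle\le|\langle Q,Z\rangle|.$$
As $\|\mathcal BZ\|\le2\varepsilon$, (A) gives $|Z|_T\le2c_1^{-1}\Lambda\sqrt{J/N}\,\varepsilon$. Now (B) gives the error bound.

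If $Z=0$, the last display forces every $t_k$ with $v_k\neq0$ to be some $\tau_j$. Pairing with the polynomials $vq_j$ then identifies the coefficients. ∎

It remains to prove (A) and (B) with high probability.

## 3. A sampling inequality

The following proposition is the main tool for case (a). Its proof combines the stability of strongly convex minimization, as in [BE], with a bootstrap in a regularization parameter, as in local laws for random matrices [ESY].

**Proposition 5.** Let $H$ be a finite-dimensional Hilbert space and $p\ge1$. Let $\sigma$ be a seminorm satisfying
$$\tfrac12\big(\sigma(x+y)^2+\sigma(x-y)^2\big)\ge\sigma(x)^2+\sigma(y)^2/p.\tag{4}$$
Let $\mathcal F$ be a finite subset of the unit ball. Let $a_1,\dots,a_N$ be independent, with values in a finite set $\mathcal S\subset H$. Suppose that, for all $z\in H$ and $a\in\mathcal S$,
$$\sum_n\mathbb E|\langle a_n,z\rangle|^2\ge\tfrac12\|z\|^2,\qquad|\langle a,z\rangle|^2\le\rho\Big(\sigma(z)^2+\max_{f\in\mathcal F}|\langle f,z\rangle|^2\Big),\tag{5}$$
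where $0<\rho\le10^{-4}/p$. Let $s\ge1$ be an integer. Then, except with probability at most $s|\mathcal F|\exp(-\lfloor1/(2002\rho)\rfloor)$,
$$\max_{f\in\mathcal F}|\langle f,z\rangle|^2\le500\Big(\sum_n|\langle a_n,z\rangle|^2+\sigma(z)^2+2^{-s}\|z\|^2\Big)\quad\text{for all }z.$$

*Proof.* For $\mathbf a\in\mathcal S^N$ and $\eta>0$ define
$$\Psi_{\mathbf a}(z)=\sum_n|\langle a_n,z\rangle|^2+\sigma(z)^2+\eta\|z\|^2,$$
$$V_\eta(f)=\sup_{z\ne0}\frac{|\langle f,z\rangle|^2}{\Psi_{\mathbf a}(z)},\qquad M_\eta=\max_{f\in\mathcal F}V_\eta(f).$$
We have $M_1\le1$ and $M_{\eta/2}\le2M_\eta$. So if $M_{2^{-s}}>500$, then for some $\eta\in\{2^{-1},\dots,2^{-s}\}$ and some $f\in\mathcal F$ the sample lies in
$$\mathcal E_0=\{\mathbf a:\ V_\eta(f)>500,\ M_\eta\le1000\}.$$
Fix $\eta$ and $f$, write $V=V_\eta(f)$, and put $k=\lfloor1/(2002\rho)\rfloor$. It suffices to show $\mathbb P(\mathcal E_0)\le e^{-k}$.

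Let $\mathcal E_i\subset\mathcal S^N$ consist of the samples that differ from a member of $\mathcal E_0$ in at most $i$ coordinates. We show that $\mathbb P(\mathcal E_i)$ grows geometrically for $i\le k$.

*Step 1: bounds on $\mathcal E_k$.* If $\mathbf a\in\mathcal E_0$, then (5) gives $|\langle a,z\rangle|^2\le1001\rho\,\Psi_{\mathbf a}(z)$ for every $a\in\mathcal S$. Changing at most $k$ coordinates therefore changes $\Psi_{\mathbf a}$ by at most $\Psi_{\mathbf a}/2$. Since $2002\rho\le1/(4p)$, every $\mathbf a\in\mathcal E_k$ satisfies
$$\frac{1000}3\le V\le2000,\qquad|\langle a,z\rangle|^2\le\frac{\Psi_{\mathbf a}(z)}{4p}\quad(a\in\mathcal S,\ z\in H).\tag{6}$$

*Step 2: stability.* Let $z_{\mathbf a}$ be the unique minimizer of
$$\mathcal L_{\mathbf a}(z)=\Psi_{\mathbf a}(z)-2\operatorname{Re}\langle f,z\rangle.$$
By homogeneity, $\Psi_{\mathbf a}(z_{\mathbf a})=\operatorname{Re}\langle f,z_{\mathbf a}\rangle=V$. Thus
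$$\sum_n|\langle a_n,z_{\mathbf a}\rangle|^2\le V\le\|z_{\mathbf a}\|.\tag{7}$$
Inequality (4) also holds with $\Psi_{\mathbf a}$ in place of $\sigma^2$. Apply it at the midpoint of $z_{\mathbf a}$ and $z_{\mathbf a}+y$, and use minimality. This gives
$$\mathcal L_{\mathbf a}(z_{\mathbf a}+y)-\mathcal L_{\mathbf a}(z_{\mathbf a})\ge\Psi_{\mathbf a}(y)/(2p).\tag{8}$$

Suppose $\mathbf a,\mathbf a'\in\mathcal E_k$ agree outside one coordinate, where they equal $a$ and $a'$. Let $z,z'$ be their minimizers, and put
$$\alpha=|\langle a,z\rangle|,\quad\alpha'=|\langle a',z'\rangle|,\quad\beta=\max\big(|\langle a,z-z'\rangle|,|\langle a',z-z'\rangle|\big).$$
Add (8) for the two samples and use (6). All common terms cancel, leaving
$$4\beta^2\le|\langle a,z'\rangle|^2-\alpha^2+|\langle a',z\rangle|^2-\alpha'^2\le2(\alpha+\alpha')\beta+2\beta^2.$$
Hence $\beta\le\alpha+\alpha'$, and so
$$|\langle a',z\rangle|^2\le(\alpha+2\alpha')^2\le5(\alpha^2+\alpha'^2).\tag{9}$$

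*Step 3: growth.* Let $\mathbf a^n$ be $\mathbf a$ with $a_n$ replaced by an independent copy $a_n'$. It has the same law as $\mathbf a$. If $i<k$ and $\mathbf a\in\mathcal E_i$, then both samples lie in $\mathcal E_{i+1}$. By (5), (6), (7) and (9),
$$\begin{aligned}
\Big(\frac{1000}3\Big)^2\mathbb P(\mathcal E_i)&\le\mathbb E\big[1_{\mathcal E_i}(\mathbf a)\|z_{\mathbf a}\|^2\big]
\le2\sum_n\mathbb E\big[1_{\mathcal E_i}(\mathbf a)|\langle a_n',z_{\mathbf a}\rangle|^2\big]\\
&\le10\sum_n\mathbb E\big[1_{\mathcal E_{i+1}}(\mathbf a)|\langle a_n,z_{\mathbf a}\rangle|^2+1_{\mathcal E_{i+1}}(\mathbf a^n)|\langle a_n',z_{\mathbf a^n}\rangle|^2\big]\\
&=20\,\mathbb E\Big[1_{\mathcal E_{i+1}}(\mathbf a)\sum_n|\langle a_n,z_{\mathbf a}\rangle|^2\Big]\le40000\,\mathbb P(\mathcal E_{i+1}).
\end{aligned}$$
Thus $\mathbb P(\mathcal E_i)\le0.36\,\mathbb P(\mathcal E_{i+1})$. Since $0.36<1/e$, we get $\mathbb P(\mathcal E_0)\le e^{-k}$. ∎

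## 4. Proof of Theorem 1(a)

Put $a_n=b_ne_n\in H$. Then $(\mathcal BZ)_n=\langle a_n,Z\rangle$ and $\sum_n\mathbb Ea_na_n^*=I$.

**Step 1: inequality (B).** By (3), $\|Pa_n\|^2\le R\ell$. By (T2), except with probability $4JKe^{-1/(10R\ell)}$,
$$\tfrac12\|Y\|^2\le\|\mathcal BY\|^2\le\tfrac32\|Y\|^2\qquad(Y\in T).$$
Since $\|\mathcal B[v,t]\|=\|\mathcal B[v,\tau_1]\|$, it follows that $\|\mathcal BW\|\le\sqrt{3N/2}\,\|W\|_{\mathcal A}$ for all $W$. Write $Z=Y+W$ with $Y\in T$ and $\|W\|_{\mathcal A}=|Z|_T$. Then
$$\|Z\|\le\sqrt2\big(\|\mathcal BZ\|+\|\mathcal BW\|\big)+\|W\|\le\sqrt2\,\|\mathcal BZ\|+3\sqrt N|Z|_T.\tag{10}$$

**Step 2: a uniformly convex seminorm.** Let $p'=p/(p-1)\in(1,2]$, and define
$$|Z|_*=\inf\big\{\|\zeta\|_{L^{p'}(\mathbb T;\mathbb C^K)}:\ (\hat\zeta(n))_n\in Z+T\big\}.$$
If $\zeta_\pm$ represent $x\pm y$, then $(\zeta_+\pm\zeta_-)/2$ represent $x$ and $y$. So (T3) shows that $|\cdot|_*$ satisfies (4). Moreover,
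$$|Z|_T\le|Z|_*\le9|Z|_T.\tag{11}$$
The first inequality follows from (2).

For the second, take the de la Vallée Poussin kernel $D=4N\phi_{2N}-N\phi_N$. It has $\hat D(n)=1$ for $|n|\le F$, so $vD(\cdot-t)$ represents $[v,t]$. The function $L\phi_L$ has $L^1$ norm $1$ and supremum $L$. Hence $\|D\|_{p'}\le3(2N)^{1/p}\le3e<9$.

**Step 3: reduction to finite support.** For each $n$, draw independent copies $b_{n,1},\dots,b_{n,N}$ of $b_n$. Realize $b_n$ by choosing one of them uniformly, independently over $n$. This does not change the law of $\mathcal B$. By (T2), except with probability $2NKe^{-N/(10R)}$,
$$\frac1N\sum_ib_{n,i}b_{n,i}^*\succeq\tfrac12I\quad\text{for every }n.$$
Condition on such copies. The $a_n$ are then independent, take values in $\mathcal S=\{b_{n,i}e_n\}$, and satisfy the first condition in (5).

**Step 4: inequality (A).** Put $\gamma=c_1/300$ and
$$\sigma(Z)=\frac{\gamma}{\sqrt\ell}|Z|_*,\qquad\mathcal F=\Big\{\frac Q{\sqrt\ell}\Big\}\cup\Big\{\frac{b_{n,i}g_n}{\sqrt{R\ell}}\Big\}_{n,i}.$$
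By Lemma 3, $\mathcal F$ lies in the unit ball. For $a=b_{n,i}g_n+b_{n,i}r_n\in\mathcal S$,
$$|\langle a,Z\rangle|^2\le2R\ell\max_{f\in\mathcal F}|\langle f,Z\rangle|^2+2C_0^2R|Z|_T^2.$$
So (5) holds with $\rho=2C_0^2\gamma^{-2}R\ell=O(RJ/N)$. By (1), $\rho\le10^{-4}/p$.

Apply Proposition 5 with $s=\lceil\log_2N\rceil$. With (10) and (11), it gives
$$\begin{aligned}|\langle Q,Z\rangle|^2&\le500\big(\ell\|\mathcal BZ\|^2+81\gamma^2|Z|_T^2+\ell\|Z\|^2/N\big)\\&\le2500\,\ell\|\mathcal BZ\|^2+(0.45c_1^2+9000\,\ell)|Z|_T^2.\end{aligned}$$
For large $C_1$, the last coefficient is at most $c_1^2$. This proves (A).

Since $JK\le N$, the three failure probabilities sum to at most $CN^3e^{-cN/(RJ)}$, with absolute $c,C$. By (1), this is at most $\delta$ for large $C_1$. Lemma 4 completes the proof. ∎

## 5. Proof of Theorem 1(b)

We bound a weighted $\ell_1$ norm of the measurements from below, in the spirit of Mendelson's method [Me]. The weights play the role of the change of density in $\ell_1$ embeddings [Ta]. We construct them by Rubio de Francia's iteration [RdF].

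**Step 1: weights.** Write $g_n=\sum_mG_{nm}e_m$, and define $(\Gamma u)_m=\sum_n|G_{nm}|^2u_n$. By Lemma 3, $\Gamma$ has norm at most $\ell$ on $\ell_1$. Put
$$u_n=\|Q_n\|^2+\ell/N,\qquad w_n^2=\sum_{k\ge0}(2\ell)^{-k}(\Gamma^ku)_n,$$
with $w_n>0$. Then
$$w_n\ge\max\big(\|Q_n\|,\sqrt{\ell/N}\big),\qquad\sum_nw_n^2\le4\ell,\qquad\sum_nw_n^2|G_{nm}|^2\le2\ell w_m^2.\tag{12}$$
Let $\|Z\|_w=\sum_nw_n\|z_n\|$ and $U=\{Z:\ \|Z\|_w+c_1|Z|_T\le1\}$.

**Step 2: a Rademacher process.** With independent signs $\xi_n$, split $\Xi=\sum_n\xi_nw_nb_ne_n$ into
$$\Xi^1=\sum_n\xi_nw_nb_ng_n,\qquad\Xi^2=\sum_n\xi_nw_nb_nr_n\in T^\perp.$$
Then
$$\sup_{Z\in U}|\langle\Xi,Z\rangle|\le\max_m\frac{\|\Xi^1_m\|}{w_m}+\frac{\|\Xi^2\|_\infty}{c_1}.$$

For deterministic scalars $\alpha_n$, every unit marginal of $\sum_n\xi_n\alpha_nb_n$ is sub-Gaussian with constant $C\psi\|\alpha\|$. A $\frac12$-net of the sphere, of size at most $5^{2K}$, gives
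$$\Big(\mathbb E\Big\|\sum_n\xi_n\alpha_nb_n\Big\|^p\Big)^{1/p}\le C\psi\|\alpha\|\sqrt{K+p}.$$
By (12), $\Xi^1_m/w_m$ has this form with $\|\alpha\|\le\sqrt{2\ell}$. Each $\Xi^2(t)$ has this form with $\|\alpha\|\le2C_0\sqrt\ell$.

By Bernstein's inequality, $\|\Xi^2\|_\infty$ is at most twice the maximum over $4N$ equispaced points. A maximum of at most $4N$ variables costs a factor $(4N)^{1/p}\le e$ in $L^p$. Therefore
$$\Big\|\sup_{Z\in U}|\langle\Xi,Z\rangle|\Big\|_{L^p}\le C\psi\sqrt{\ell(K+p)}.\tag{13}$$

**Step 3: the lower bound.** For unit $x$ we have $\mathbb E|b_n^*x|^2=1$ and $\mathbb E|b_n^*x|^4\le2\psi^4$. Hölder's inequality gives $\mathbb E|b_n^*x|\ge\kappa:=1/(2\psi^2)$.

Let $\varphi(z)=|\operatorname{Re}z|+|\operatorname{Im}z|$, so that $|z|\le\varphi(z)\le\sqrt2|z|$. Apply (T4) to the real and imaginary parts, then use (13) and Markov's inequality. Except with probability $e^{-p}\le\delta$,
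$$\sup_{Z\in U}\Big|\sum_nw_n\big(\varphi(b_n^*z_n)-\mathbb E\varphi(b_n^*z_n)\big)\Big|\le C\psi\sqrt{\ell(K+p)}\le\frac\kappa2.$$
The last inequality holds by (1), once $C_1$ is a large multiple of $\psi^6$. By homogeneity, every $Z$ then satisfies
$$\kappa\|Z\|_w-\frac\kappa2\big(\|Z\|_w+c_1|Z|_T\big)\le\sum_nw_n\varphi(b_n^*z_n)\le2\sqrt{2\ell}\,\|\mathcal BZ\|.$$
Rearranging,
$$\|Z\|_w\le c_1|Z|_T+6\kappa^{-1}\sqrt\ell\,\|\mathcal BZ\|.\tag{14}$$

Since $|\langle Q,Z\rangle|\le\|Z\|_w$, this proves (A). By (2), (3) and (12),
$$\|Z\|\le\|PZ\|+\|(I-P)Z\|\le\sqrt\ell\sum_n\|z_n\|+\sqrt N|Z|_T\le\sqrt N\big(\|Z\|_w+|Z|_T\big).$$
Together with (14), this proves (B). Lemma 4 completes the proof. ∎

## 6. Proof of Theorem 2

### Parts 1 and 2

We adapt the Dirac comb obstruction of [CRT]. For $\tau_j=j/J$, the Fourier transform maps the coefficients $(c_jh_j)_j$ bijectively onto the sequences $(x_n)$ that depend only on $n\bmod J$.

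Give the coefficients a standard complex Gaussian law, independent of $\mathcal B$. Suppose $\mathcal B$ is not injective on these periodic sequences. Then the conditional law of $X_0$ given $(\mathcal B,y)$ has no atoms, so any estimator fails almost surely. By Fubini's theorem, it suffices to show that non-injectivity has probability greater than $\delta$. If $N<JK$, it is certain.

Each residue class modulo $J$ contains at most $2N/J$ indices. In the sparse ensemble, let $A_{s,k}$ be the event that no $n\equiv s$ has $b_n=\sqrt Rf_k$. It implies non-injectivity, and
$$\mathbb P(A_{s,k})\ge(1-1/R)^{2N/J}\ge e^{-3N/(RJ)}.$$
These $JK$ events are pairwise non-positively correlated, because $1-2/R\le(1-1/R)^2$.

For $\pm1$ entries, let $A_s$ be the event that the first two entries of $b_n$ agree for all $n\equiv s$. These $J$ events are independent. Each implies non-injectivity and has probability at least $2^{-2N/J}$.

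In both cases the logarithmic hypothesis on $N$ implies that the number of events that occur has mean $\lambda\ge2\delta$. Its variance is at most $\lambda$. By the second moment inequality, it is positive with probability at least $\lambda/(1+\lambda)>\delta$. ∎

### The stationary signal

Take $h_j=f_1$ and $c_j=\exp(\pi ij(j-J)/J)$. This sequence is $J$-periodic, and its nontrivial cyclic autocorrelations vanish. Hence
$$X_0=(Y_nf_1)_n,\qquad Y_n=\sum_jc_je_{-n}(j/J),\qquad|Y_n|=\sqrt J.$$
Since $\sum_j\phi_J(t-j/J)=1$, the polynomial $f_1\sum_jc_j\phi_J(t-j/J)$ has dual norm at most one. Pairing it with $X_0$ shows that $\|X_0\|_{\mathcal A}=J$.

### Part 4

The point $X'=(Y_nb_nb_n^*f_1/K)_n$ is feasible, and $\mathbb E\|X'\|^2=NJ/K$. If $X_0$ solves (P), then $\|X'\|\ge\|X'\|_{\mathcal A}\ge J$ by (2). By Markov's inequality, this has probability at most $N/(JK)$. ∎

### Part 3

Let $\Omega=\{n:b_n=\sqrt Rf_1\}$, which contains each index independently with probability $1/R$. Outside $\Omega$ we have $b_n^*f_1=0$. By (2), it suffices to find a scalar function $\zeta$ with $\hat\zeta(n)=Y_n$ on $\Omega$ and $\|\zeta\|_{L^1}<J$.

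We use a Riesz product. Put
$$x=\frac N{RJ},\qquad z_n=\frac{2Y_n}J,\qquad u_n=2\operatorname{Re}(z_ne_n),\qquad\Pi=\prod_{n\in\Omega}(1+u_n).$$
Then $|z_n|=2/\sqrt J\le\frac14$ and $|u_n|\le\frac12$, so $\Pi>0$.

*The mean of $\Pi$.* For $n\ne0$, the inequality $\log(1+u)\ge u-u^2$ on $[-\frac12,\frac12]$ gives $\int\log(1+u_n)\ge-8/J$. The factor with $n=0$ is at least $\frac12$. By Jensen's inequality,
$$\hat\Pi(0)\ge\tfrac12e^{-8|\Omega|/J}.\tag{15}$$

*The $L^2$ norm of $\Pi$.* The Dirichlet kernel $\sum_ne_n(t)$ has modulus at most $\min(N,1/(2|t|))$ for $|t|\le\frac12$. At most one point $j/J$ is at distance less than $1/(2J)$ from a given $t$. Hence
$$\Big|\sum_nu_n(t)\Big|\le\frac4J(N+J^2).$$
Also $\sum_nu_n^2\le16N/J$. Since $R\ge8J$,
$$\mathbb E\,\Pi(t)^2=\prod_n\Big(1+\frac{2u_n(t)+u_n(t)^2}R\Big)\le e^{24x+1}.\tag{16}$$

*The interpolation error.* For $n\in\Omega$, put $d_n=\hat\Pi(n)-z_n\hat\Pi(0)$. Let $\Pi_n$ be the product over $\Omega\setminus\{n\}$. Expanding $\Pi=\Pi_n(1+u_n)$ gives
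$$d_n=\hat\Pi_n(n)+\bar z_n\hat\Pi_n(2n)-2z_n\operatorname{Re}\big(\bar z_n\hat\Pi_n(n)\big).$$
Thus $|d_n|^2\le2\big(|\hat\Pi_n(n)|^2+|\hat\Pi_n(2n)|^2\big)$.

The function $\Pi_n$ is independent of the event $\{n\in\Omega\}$. It equals $\Pi$ on the complementary event, which has probability at least $\frac12$. So $\mathbb E|\hat\Pi_n(k)|^2\le2\,\mathbb E|\hat\Pi(k)|^2$ for every $k$. By Parseval's identity and (16),
$$\mathbb E\sum_{n\in\Omega}|d_n|^2\le\frac4R\sum_n\mathbb E\big(|\hat\Pi(n)|^2+|\hat\Pi(2n)|^2\big)\le\frac8Re^{24x+1}.$$

*Conclusion.* By Markov's inequality, with probability at least $\frac12$ we have both $|\Omega|\le4N/R$ and
$$\sum_{n\in\Omega}|d_n|^2\le\frac{32}Re^{24x+1}.$$
The hypothesis says that $R\ge350e^{88x}$, and $350>128e$. So the right side is less than $\frac14e^{-64x}$, which is at most $\hat\Pi(0)^2$ by (15). Define
$$\zeta=\frac J{2\hat\Pi(0)}\Big(\Pi-\sum_{n\in\Omega}d_ne_n\Big).$$
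Then $\hat\zeta(n)=Jz_n/2=Y_n$ on $\Omega$, and
$$\|\zeta\|_{L^1}\le\frac J2\Big(1+\frac{(\sum_{n\in\Omega}|d_n|^2)^{1/2}}{\hat\Pi(0)}\Big)<J.\qquad∎$$
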